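# Dynamical Reordering of a Driven Disordered Vortex Lattice: A Proof in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strong uniform current reorders the vortices of a two-dimensional superconductor, however strong the random pinning. For Langevin dynamics with logarithmic repulsion, the steady state approaches local thermal equilibrium of the pin-free film as the drive grows, with bounds that survive the thermodynamic limit. At low temperature all but an arbitrarily small fraction of the vortices then lie in triangular crystallites of any prescribed size. We also obtain the exact leading correction to flux flow. No elastic approximation is made, and topological defects are unrestricted.

---

Random pins spoil the order of a vortex lattice *at rest* [1], but a large current appears to restore it. The first theories of the *moving* state [2] expand in the pinning strength about a perfect lattice. The moving glass and moving smectic theories [3–5] go well beyond that expansion. They too start from a displacement field, however, and so take local crystalline or layered order for granted.

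Koshelev and Vinokur [6] argued that this order *emerges from the dynamics*, the pins acting as a shaking temperature that falls with velocity. Ryu *et al.* [7] simulated 256 vortices and saw plastic flow give way to a moving "hexatic glass," and similar healing has been found many times since [8]. To our knowledge it has never been proved from the vortex equations of motion. The rigorous work we know on pinning with a current treats a mean-field limit [9], in which the lattice structure is lost.

In the laboratory, reordering has been inferred from peaks in the differential resistance [10] and seen by neutron diffraction and decoration [11]. In amorphous films the $dV/dI$ isotherms also cross one another, a feature reproduced in Ref. [7].

This Letter proves *high-drive reordering for pins of arbitrary strength and arbitrarily many vortices*. We first show that the drive restores the equilibrium of the clean film, and then that at low temperature it produces triangular order. Along the way we obtain the asymptotic current-voltage law and a sum rule for $dV/dI$. We do not prove that the onset of order is a singularity at finite drive.

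We place $N$ vortices in a periodic square of edge $L=\sqrt N$ and set the friction coefficient to one. In Ref. [7] the screening length is about thirty box edges, so we take the unscreened interaction, rounded at the core. Let $p_t(\mathbf r)=(4\pi t)^{-1}e^{-r^2/4t}$, summed over images when we work in the box. Then

$$H=\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad U(\mathbf r)=\int_s^\infty[p_t(\mathbf r)-L^{-2}]\,dt. \tag{1}$$

Thus $\Delta U=L^{-2}-p_s$, and $U\simeq-(2\pi)^{-1}\ln r+\text{const}$ for $\sqrt s\ll r\ll L$. The core is smaller than the vortex spacing: $4\pi s<1$.

The pinning potential is $V(\mathbf r)=\sum_pW(\mathbf r-\mathbf x_p)$. The $\mathbf x_p$ are Poisson points of density $n_p$, and the well $W$ is smooth and vanishes for $r\ge r_p$. Neither $W$ nor $n_p$ need be small, and $L>1+4r_p$. The equation of motion is

$$d\mathbf r_i=[F\mathbf e-\nabla_iH-\nabla V(\mathbf r_i)]\,dt+\sqrt{2T}\,d\mathbf w_i . \tag{2}$$

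Here the $\mathbf w_i$ are independent Brownian motions, $\mathbf e$ is any unit vector, $F>0$ is proportional to the current, and $0<T\le T_0$ for an arbitrary fixed $T_0$.

For each arrangement of pins, Eq. (2) has a unique steady density $\rho(\mathbf r_1,\dots,\mathbf r_N)$, which is smooth and positive. We write $\mathbb E$ for the average over $\rho$ and the pins, and $\langle a\rangle=N^{-1}\mathbb E\sum_ia_i$. The joint law of vortices and pins is translation invariant.

We follow three quantities. The first is the drift velocity $v=F-\langle\mathbf e\cdot\nabla V\rangle$, proportional to the voltage. The second is the relative Fisher information per vortex,

$$\mathcal I=\langle|\mathbf g|^2\rangle,\qquad \mathbf g_i=\nabla_iH+T\nabla_i\ln\rho , \tag{3}$$

which vanishes exactly when $\rho$ is the *pin-free* Gibbs density.

The third measures order. Call vortex $i$ *$(\epsilon,R)$-ordered* if some triangular lattice of unit density has the following two properties. Each of its sites within $R$ of $\mathbf r_i$ has exactly one vortex closer than $\epsilon$, and each vortex within $R$ of $\mathbf r_i$ is closer than $\epsilon$ to a site. Let $n(\epsilon,R)$ be the mean fraction of vortices that are not ordered. For small $\epsilon$ and $R>3$, an ordered vortex has six Delaunay neighbors, so $n(\epsilon,R)$ bounds the disclination density. The hexatic order parameter over the disk of radius $R-3$ about an ordered vortex is $|\Psi_6|=1-O(\epsilon)$.

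**Theorem 1.** *Let $\ell=\min(\sqrt F,L/4)$. There is a constant $C$, depending only on $s$, $W$, $n_p$ and $T_0$, such that*

$$\mathcal I\le CT^{-2}\ell^{-2/5},\qquad \Big|F(F-v)-n_p\!\int|\nabla W|^2\Big|\le CT^{-2}\ell^{-2/5}. \tag{4}$$

*Moreover, fix $T$ and a square $Q$. Condition on the pins and on the vortices outside $Q$. The law of the vortices in $Q$ then differs from the corresponding pin-free Gibbs law by $O(1/\ln\ell)$ in mean total variation.*

**Theorem 2.** *For every $\epsilon>0$ and $R$ there are $T_1,E_1>0$, independent of the pins, and a constant $C$ depending on the pins, such that*

$$n(\epsilon,R)\le\epsilon\quad\text{whenever}\quad T\le T_1\ \text{ and }\ \min(F,L)\ge Ce^{E_1/T}.$$

*In particular, the disclination density vanishes when $L\to\infty$, $F\to\infty$ and $T\to0$ in that order.*

Theorem 2 uses one fact about the clean static system, conjectured in Ref. [12] and established in the recent preprint [13]. Let $\triangle$ be the triangular lattice of unit density and $B_R$ the centered disk of radius $R$. For every $t>0$ and every locally finite planar set $X$ with $|X\cap B_R|/\pi R^2\to1$,

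$$\liminf_{R\to\infty}\frac1{|X\cap B_R|}\sum_{\mathbf r\ne\mathbf r'\in X\cap B_R}p_t(\mathbf r-\mathbf r')\ \ge\sum_{\mathbf r\in\triangle\setminus0}p_t(\mathbf r). \tag{5}$$

We begin with some *exact balance relations*. Put $\mathbf u_i=\mathbf g_i+\nabla V(\mathbf r_i)$. The steady Fokker–Planck equation is $\sum_i\nabla_i\cdot[(F\mathbf e-\mathbf u_i)\rho]=0$. Hence, for any smooth $\Phi$,

$$F\int\rho\sum_i\mathbf e\cdot\nabla_i\Phi=\int\rho\sum_i\mathbf u_i\cdot\nabla_i\Phi . \tag{6}$$

For smooth vector fields $\boldsymbol\zeta_i$, integration by parts gives

$$\langle\mathbf g\cdot\boldsymbol\zeta\rangle=\langle\nabla H\cdot\boldsymbol\zeta-T\nabla\cdot\boldsymbol\zeta\rangle . \tag{7}$$

The left side of (6) vanishes for $\Phi=H+T\ln\rho$, because $H$ is translation invariant. This choice and $\Phi=\sum_iV(\mathbf r_i)$ yield

$$\mathcal I=-\langle\mathbf g\cdot\nabla V\rangle,\qquad F(F-v)=\langle|\mathbf u|^2\rangle=\langle|\nabla V|^2\rangle-\mathcal I . \tag{8}$$

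Define the local density $m_i=\sum_jp_s(\mathbf r_i-\mathbf r_j)$, including $j=i$. Then $\Delta_iH\le1+p_s(0)-m_i$, and (7) with $\boldsymbol\zeta_i=\nabla_iH$ gives

$$\tfrac12\langle|\nabla H|^2\rangle+T\langle m\rangle\le T[1+p_s(0)]+\tfrac12\mathcal I . \tag{9}$$

Thus the logarithmic repulsion prevents clumping.

Divide the box into equal square cells of edge between 1 and 2. Their occupation numbers obey $\sum_cn_c^2\le C\sum_im_i$. For any stationary field $a\ge0$ built from the pins, the Cauchy–Schwarz inequality therefore gives

$$\langle a\rangle\le C\langle m\rangle^{1/2}\big(\mathbb E\sup_{\rm cell}a^2\big)^{1/2}. \tag{10}$$

This holds however the vortices are correlated with the pins. By (8) and (10), $\mathcal I\le\langle|\nabla V|^2\rangle\le C\langle m\rangle^{1/2}$. Inserting this in (9), we find

$$1,\ \ \mathcal I,\ \ \langle m\rangle,\ \ \langle|\nabla H|^2\rangle,\ \ \langle|\mathbf u|^2\rangle,\ \ \langle|\nabla V|^2\rangle\ \le\ \Gamma\equiv CT^{-2}, \tag{11}$$

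uniformly in $F$ and $L$. This proves (4) for bounded $\ell$, so we may take $\ell$ large.

We next show that *the drive averages out the pins*. Call a pin crowded if more than $K=\ln\ell$ others lie within $2r_p$ of it. Write $V=V_1+V_2$, with the crowded pins in $V_2$. Poisson tails decay faster than any exponential, so $\mathbb E\sup_{\rm cell}|\nabla V_2|^4\le C\ell^{-4}$. By (10),

$$\langle|\nabla V_2|^2\rangle\le C\Gamma\ell^{-2}.$$

The first three derivatives of $V_1$ are bounded by $CK$. Its values at points more than $6r_p$ apart are independent.

Let $a$ be one of the mean-zero fields $\nabla V_1$, $\Delta V_1$ or $|\nabla V_1|^2-\mathbb E|\nabla V_1|^2$. Define

$$\bar a(\mathbf r)=\frac1\ell\int_0^\ell a(\mathbf r+\tau\mathbf e)\,d\tau,\qquad A(\mathbf r)=-\int_0^\ell\Big(1-\frac\tau\ell\Big)a(\mathbf r+\tau\mathbf e)\,d\tau .$$

Then $\mathbf e\cdot\nabla A=a-\bar a$, and $|A|,|\nabla A|\le CK^2\ell$.

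The moments of $a$ and $\nabla a$ are bounded independently of $K$. The finite range of dependence, with $\ell\le L/4$, thus gives $\mathbb E(|\bar a|^4+|\nabla\bar a|^4)\le C\ell^{-2}$. Sobolev's inequality on a cell and (10) then give $\langle|\bar a|^2\rangle\le C\Gamma/\ell$.

Let $b_i$ be smooth functions of the vortex positions, unchanged by a common translation, and put $\dot b_i=\sum_j\mathbf u_j\cdot\nabla_jb_i$. Equation (6) with $\Phi=\sum_iA(\mathbf r_i)b_i$ reads

$$\langle ab\rangle=\langle\bar ab\rangle+F^{-1}\big\langle b\,(\mathbf u\cdot\nabla)A+A\dot b\big\rangle . \tag{12}$$

Take $b=1$ and recall that $F\ge\ell^2$. For either scalar choice of $a$ we get $|\langle a\rangle|\le C\Gamma K^2\ell^{-1/2}$.

For $a=\nabla V_1$ we would like to take $b_i=\nabla_iH$, but must first truncate it. Let $0\le\theta\le1$ be smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. Set

$$b_i=\theta(m_i/\ell)\,\theta(|\nabla_iH|^2/\ell)\,\nabla_iH .$$

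By (11), the truncation affects a fraction at most $2\Gamma/\ell$ of the vortices. Hence $\langle|\nabla H-b|\rangle\le C\Gamma\ell^{-1/2}$. We claim that

$$\langle|\dot b|\rangle\le C\Gamma\ell^{1/2}. \tag{13}$$

Indeed, $\dot b_i=0$ outside the set $\mathcal L=\{i:m_i\le2\ell\}$, which has at most $C\ell$ members per cell. For $i\in\mathcal L$, the chain rule bounds $|\dot b_i|$ by a constant times the two terms

$$\Big|\sum_j\mathcal K(\mathbf r_i-\mathbf r_j)(\mathbf u_i-\mathbf u_j)\Big|,\qquad \mathcal K=\nabla p_s\ \text{ or }\ \nabla^2U ,$$

where $\nabla^2$ denotes the Hessian. Both kernels have the form $q*\mathcal Rq$ with $q=p_{s/4}$. The operator $\mathcal R$ is convolution with $\nabla p_{s/2}$ or with $\nabla^2(-\Delta)^{-1}p_{s/2}$. It is bounded on $L^2$ and $L^{4/3}$ uniformly in the box size, in the second case by the Calderón–Zygmund theorem.

For weights $z_j$, write $[z](\mathbf r)=\sum_jz_jq(\mathbf r-\mathbf r_j)$. If $d_i\ge0$, then

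$$\sum_id_i\Big|\sum_j\mathcal K(\mathbf r_i-\mathbf r_j)z_j\Big|\le\int[d]\,\big|\mathcal R[z]\big| .$$

We also have $[1_{\mathcal L}]\le C\ell$ and $\|[1]\|_2^2\le2\sum_im_i$. Put $Y^2=\sum_i|\mathbf u_i|^2$.

The part containing $\mathbf u_i$ corresponds to $d=|\mathbf u|1_{\mathcal L}$ and $z=1$. Since $[d]^2\le[1_{\mathcal L}][|\mathbf u|^2]$, it is at most

$$C\|[d]\|_2\,\|[1]\|_2\le C\ell^{1/2}\,Y\,\|[1]\|_2 .$$

The part containing $\mathbf u_j$ corresponds to $d=1_{\mathcal L}$ and $z=\mathbf u$. Since $[|\mathbf u|]^2\le[1][|\mathbf u|^2]$, Hölder's inequality bounds it by

$$C\|[1_{\mathcal L}]\|_4\,\|[|\mathbf u|]\|_{4/3}\le C\big(\ell^{1/2}\|[1]\|_2^{1/2}\big)\big(\|[1]\|_2^{1/2}Y\big).$$

Averaging and using (11) proves (13).

Equation (12) now gives $|\langle\nabla V_1\cdot\nabla H\rangle|\le C\Gamma K^2\ell^{-1/2}$. By (7) and (8),

$$\mathcal I=-\langle\mathbf g\cdot\nabla V_2\rangle+T\langle\Delta V_1\rangle-\langle\nabla V_1\cdot\nabla H\rangle\le C\Gamma K^2\ell^{-1/2}.$$

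To the same accuracy, $\langle|\nabla V|^2\rangle$ equals the spatial average $\mathbb E|\nabla V(0)|^2=n_p\int|\nabla W|^2$. Together with (8), this proves both bounds in (4).

We now pass from small $\mathcal I$ to *local equilibrium*, in the manner of the entropy-production method for equilibrium dynamics [14]. From here on, constants do not depend on the pins.

Let $Q$ have edge $R\le L/2$. Condition on the pins and on the labels and positions of the vortices outside $Q$. The $k$ vortices inside have a conditional law $\rho_Q$ on $Q^k$. Let $\mu_Q\propto e^{-H/T}$ be the pin-free Gibbs law with the same exterior. Put

$$\Lambda=k+\max_{Q^k}\max_{i\in Q}|\nabla_iH|,$$

with $\Lambda=0$ if $k=0$.

The potential $\varphi(\mathbf r)=\sum_jU(\mathbf r-\mathbf r_j)$ satisfies $\nabla\varphi(\mathbf r_i)=\nabla_iH$. Its Hessian is $q*\mathcal R[1]$, a Gaussian smoothing of a stationary field of mean square at most $C\langle m\rangle$. Therefore

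$$\mathbb E\Big[k^2+\sup_Q\big(|\nabla^2\varphi|^2+|\nabla^3\varphi|^2\big)\Big]\le C_R\langle m\rangle . \tag{14}$$

Since $\nabla U$ is bounded uniformly in $L$, we have $\Lambda\le Ck+|\nabla_iH|+2R\sup_Q|\nabla^2\varphi|$ for any vortex $i$ in $Q$. With (9), this gives $\mathbb E\Lambda^2\le C_R(1+\mathcal I/T)$.

If $\Lambda\le M$, the oscillation of $H$ on $Q^k$ is at most $2RM^2$. The cube $Q^k$ has Poincaré constant $R^2/\pi^2$, so that of $\mu_Q$ is at most $(R^2/\pi^2)e^{2RM^2/T}$ [15]. Apply this to $\sqrt f$, where $f=\rho_Q/\mu_Q$. We have

$$T\nabla_i\ln f=\mathbf g_i,\qquad d_{\rm TV}(\rho_Q,\mu_Q)^2\le2\,\mathrm{Var}_{\mu_Q}\sqrt f,\qquad \mathbb E\sum_{i\in Q}|\mathbf g_i|^2=R^2\mathcal I .$$

It follows that, for every $M$,

$$\mathbb E\,d_{\rm TV}(\rho_Q,\mu_Q)\le\frac{C_R(1+\mathcal I/T)}{M^2}+\frac{R^2}{T}\,e^{RM^2/T}\sqrt{\mathcal I}. \tag{15}$$

The choice $M^2=T\ln\ell/10R$ completes the proof of Theorem 1. ∎

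We turn to Theorem 2. Consider any sequence of steady states, with pins and drive allowed to vary, along which

$$T\to0,\qquad L\to\infty,\qquad T\ln\mathcal I\to-\infty .$$

We show in four steps that $n(\epsilon,R)\to0$. Arguing by contradiction, there are then $T_1$, $L_1$ and $E'$, independent of the pins, such that $T\le T_1$, $L\ge L_1$ and $\mathcal I\le e^{-E'/T}$ imply $n(\epsilon,R)\le\epsilon$. By (4), the last two conditions hold once $\min(F,L)\ge Ce^{E_1/T}$, with $E_1=5(E'+1)$.

(i) *The limit minimizes the energy under every finite rearrangement.* When $\Lambda\le M$, the energy is Lipschitz on $Q^k$. Configurations within $\eta/2$ of its minimum then fill a fraction of $Q^k$ bounded below in terms of $R$, $M$ and $\eta$. Hence $\mu_Q$ gives weight $O(e^{-\eta/2T})$ to those more than $\eta$ above the minimum. By (15), with $M\to\infty$ last, the energy in excess of the minimum in $Q$ tends to zero in probability. By (9), $\langle m\rangle$ stays bounded and $\langle|\nabla H|^2\rangle\to0$.

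Regard the vortices as a periodic counting measure $X$ on the plane, and put $S=\nabla^2\varphi$. By (14), a subsequence of $(X,S)$ converges in law, with $X$ converging vaguely and $S$ locally uniformly. The limit is stationary, has mean density 1, and satisfies $\mathbb E|S|^2<\infty$ and $\operatorname{tr}S=1-p_s*X$.

By Skorokhod's theorem and a further extraction, we may take the convergence to be almost sure. We may also assume that the forces $\nabla_iH$ and the excess energies tend to zero almost surely in every square.

If the limiting $X$ is nonempty, $\nabla\varphi$ converges as well. Its limit is the unique field with gradient $S$ that vanishes at the vortices. Also $U(0)-U$ converges locally uniformly to

$$c(\mathbf r)=\int_s^\infty[p_t(0)-p_t(\mathbf r)]\,dt,\qquad 0\le c\le C\ln(2+r),\qquad\Delta c=p_s .$$

Move finitely many vortices, and let $\nu$ be the new counting measure minus the old. The limiting energy change obeys

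$$\mathcal D(\nu)\equiv\int\varphi\,d\nu-\frac12\iint c(\mathbf r-\mathbf r')\,d\nu\,d\nu\ \ge\ 0 . \tag{16}$$

(ii) *The limit is neutral, and its potential grows at most logarithmically.* Take an ergodic component in which $X$ is nonempty. There $\nabla\varphi$ is stationary, so $[\nabla\varphi(t\mathbf e')-\nabla\varphi(0)]/t\to0$ in probability for each direction $\mathbf e'$. The ergodic theorem then gives $\mathbb ES=0$, so this component has density 1. Since the overall mean density is also 1, the empty configuration has probability zero. We now work in one ergodic component.

Moving a single vortex in (16), an idea due to Lieb (see Ref. [16]), gives

$$h_i(\mathbf r)\equiv\varphi(\mathbf r)-\varphi(\mathbf r_i)+c(\mathbf r-\mathbf r_i)\ge0,\qquad h_i(\mathbf r_i)=0 . \tag{17}$$

Thus $\Delta h_i(\mathbf r_i)\ge0$, which says that $\sum_{j\ne i}p_s(\mathbf r_i-\mathbf r_j)\le1<p_s(0)$. The vortices are therefore uniformly separated. It follows that $\Delta\varphi$ is bounded, and that $\Delta\varphi\ge3/4$ farther than some fixed distance $D$ from $X$. Harnack's inequality bounds $h_i$ by a constant within $D$ of $\mathbf r_i$.

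Put the origin at a vortex and set $\varphi(0)=0$. By (17), $\varphi\ge-c$ everywhere and $\varphi(\mathbf r_i)\le c(\mathbf r_i)$. Hence $\varphi\le C\ln(2+r)$ within $D$ of $X$.

It remains to bound $\varphi$ from above far from the vortices. Since the density is 1, $\int_{B_R}\Delta\varphi=o(R^2)$, so the average of $\varphi$ on the circle of radius $R$ is $o(R^2)$. With $\varphi\ge-c$, this gives $\int_{B_{3R}}|\varphi|=o(R^4)$. The mean value inequality on disks of radius $\delta R$, with $\delta\to0$ last, then gives $\sup_{B_{2R}}\varphi=o(R^2)$.

Now argue as in the obstacle problem [17]. For $\mathbf y\in B_R$, maximize $\varphi(\mathbf r)-|\mathbf r-\mathbf y|^2/8$ over $|\mathbf r-\mathbf y|\le R$. Farther than $D$ from $X$ this function has positive Laplacian, so it has no interior maximum there. On the boundary it is negative for large $R$. Within $D$ of $X$ it is at most $C\ln R$. Thus $\varphi(\mathbf y)\le C\ln R$, and

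$$|\varphi(\mathbf r)|\le C\ln(2+r), \tag{18}$$

where $C$ may now depend on the realization.

(iii) *The energy density is at most that of the lattice.* We replace the vortices in a large disk by a crystal and match the two across a thin annulus. This is a form of the screening construction of Refs. [16,18].

For $0\le t\le s$, let $\varphi_t=\varphi+\int_t^s(p_\tau*X-1)\,d\tau$. Then $-\Delta\varphi_t=p_t*X-1$ and $p_\tau*\varphi_t=\varphi_{t+\tau}$. Write $\psi=\varphi_0$ and $\chi=\varphi_{s/2}$. By (18), the integral of $|\psi|$ over a unit disk at distance $r$ is at most $C\ln(2+r)$. Let $\psi_\triangle$ and $\chi_\triangle$ be the corresponding periodic potentials of $\triangle$.

Set $\omega=\ln R$. Let $\kappa$ be a smooth radial probability density supported in $B_\omega$, with $|\Delta\kappa|\le C\omega^{-4}$. Let $G$ solve $-\Delta G=\delta-\kappa$ and vanish outside $B_\omega$, so that $\int|G|\le C\omega^2$.

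Let $\Psi$ equal $\psi_\triangle$ in $B_R$ and $\psi$ outside. Split $X=X_{\rm in}+X_{\rm out}$ at radius $R+2\omega$, and let $\triangle_{\rm in}=\triangle\cap B_{R-2\omega}$. Define

$$\begin{aligned}\sigma&=1-\Delta\kappa*\Psi-\kappa*(X_{\rm out}+\triangle_{\rm in}),\\ \Psi'&=\kappa*\Psi+G*(X_{\rm out}+\triangle_{\rm in}-1).\end{aligned} \tag{19}$$

The density $\sigma$ takes a simple form in each of three regions:

- For $r\ge R+\omega$, it equals $\kappa*X_{\rm in}$.
- For $r\le R-\omega$, it equals $\kappa*(\triangle-\triangle_{\rm in})$.
- In between, it equals $1-\Delta\kappa*\Psi=1+O(\omega^{-2}\ln R)$.

For large $R$, therefore, $\sigma$ is nonnegative, bounded, and supported in the annulus $|r-R|\le3\omega$.

Also $-\Delta\Psi'=X_{\rm out}+\triangle_{\rm in}+\sigma-1$. Because $G*(-\Delta\psi)=\psi-\kappa*\psi$, we have $\Psi'=\psi$ outside the annulus. Likewise $\Psi'=\psi_\triangle$ in the disk it encloses. Thus $h=\Psi'-\psi$ has compact support, and

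$$\nu\equiv-\Delta h=\triangle_{\rm in}+\sigma-X_{\rm in}$$

has total mass zero. In particular, $\sigma$ has integer mass $k=O(R\omega)$.

Let $\chi'=p_{s/2}*\Psi'$. Using $\varphi=p_{s/2}*\chi$ and $c*\nu=-p_s*h$, we obtain

$$\mathcal D(\nu)=\frac12\int\big(|\nabla\chi'|^2-|\nabla\chi|^2\big)=\frac12\int_{B_R}\big(|\nabla\chi_\triangle|^2-|\nabla\chi|^2\big)+O(R\ln^5R).$$

The error arises because all three gradients are $O(\ln^2R)$ near the annulus. The influence of the annulus decays as a Gaussian away from it.

To obtain a true rearrangement, replace $\sigma$ by $k$ independent points drawn from $\sigma/k$. Since $c(0)=0$, this raises the mean of $\mathcal D$ by exactly $(2k)^{-1}\iint c\,d\sigma\,d\sigma=O(R\ln^2R)$. Every outcome obeys (16). Dividing by $\pi R^2$ and applying the ergodic theorem to the stationary field $\nabla\chi$, we find

$$\mathbb E|\nabla\chi|^2\le\overline{|\nabla\chi_\triangle|^2}, \tag{20}$$

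where the bar denotes the average over a lattice cell.

(iv) *The limit is a perfect triangular lattice.* Let $\gamma(t)$ be the mean per vortex of $\sum_jp_t(\mathbf r_i-\mathbf r_j)-1$, so that $\mathbb E(p_t*X-1)^2=\gamma(2t)$. Following the heat-kernel idea of Ref. [19], put $\mathbf J_t=p_t*\nabla\chi$. This field is stationary and curl free, so

$$-\frac{d}{dt}\,\mathbb E|\mathbf J_t|^2=2\,\mathbb E(\nabla\cdot\mathbf J_t)^2=2\gamma(s+2t).$$

Integration gives $\mathbb E|\nabla\chi|^2\ge\int_s^\infty\gamma\,dt$. For $\triangle$ this is an equality, since there $\mathbf J_t\to0$. With (20),

$$\int_s^\infty[\gamma(t)-\gamma_\triangle(t)]\,dt\le0 . \tag{21}$$

By (5) and the ergodic theorem, the integrand is nonnegative. It is continuous, so it vanishes for all $t\ge s$.

Now $4\pi t[\gamma(t)+1]$ is the Laplace transform, in the variable $1/4t$, of the mean distribution of squared pair distances. That distribution must therefore be the same for $X$ and $\triangle$. Thus no two vortices are closer than the lattice spacing $a_0$, and on average each has six neighbors at exactly $a_0$.

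Six is the largest possible number, so every vortex has six, forming a regular hexagon. Hence $X$ contains a triangular lattice, and the minimum distance leaves room for no further point.

Almost surely, then, every vortex in a unit square is eventually $(\epsilon,R)$-ordered along the subsequence. By (14) the number of such vortices is uniformly integrable, so $n(\epsilon,R)\to0$. Every subsequence has a further subsequence with this property, which proves Theorem 2. ∎

These results have direct consequences for *transport*. In the thermodynamic limit, (4) gives

$$v=F-\frac{n_p}{F}\int|\nabla W|^2+O(F^{-6/5}).$$

The leading correction has the form found by perturbation theory [2]. It is now seen to hold for pins of any strength, with a coefficient independent of temperature and of the state of order.

Equation (8) also holds sample by sample. Unless $\mathbf e\cdot\nabla V$ vanishes identically, it gives $0<F-v\le\max|\nabla V|^2/F$. Since $v=0$ at $F=0$,

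$$\int_0^\infty\Big(\frac{dv}{dF}-1\Big)\,dF=0 .$$

The differential resistance must therefore have a peak above its flux-flow value, and any two of its isotherms must meet. This argument does not use the vortex interaction, so neither feature by itself demonstrates ordering. It does not explain why the isotherms of Ref. [7] meet at nearly a single point.

Finally, we note what remains open. The scale $R$ in Theorem 2 is arbitrary but is fixed before the limits are taken. The theorem is thus compatible with a smectic or liquid at the longest distances [4], and it gives no information about a transverse critical current. The constant $E_1$ is not explicit, and we expect neither the threshold $e^{E_1/T}$ nor the rate $F^{-1/5}$ to be optimal. The shaking argument [6] suggests $\mathcal I\sim1/F$. Screened interactions and strictly zero temperature would need a substitute for the density bound in (9).

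Recent work on the *static, pin-free* Coulomb system has established local Gibbs equations [20] and ground-state crystallization and uniqueness [13,21]. Steps (ii)–(iv) are close to that work in spirit. The new element is that the driven, strongly pinned steady state is forced into those equilibrium states. Inequality (5) enters only in step (iv). Without it, Theorem 1 is unchanged, and step (iii) still shows that the limiting state has no higher energy density than any periodic arrangement of the same density.

---

[1] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970).

[2] A. Schmid and W. Hauger, J. Low Temp. Phys. **11**, 667 (1973); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **38**, 854 (1974).

[3] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[4] L. Balents, M. C. Marchetti and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998).

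[5] S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998).

[6] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

[7] S. Ryu, M. Hellerqvist, S. Doniach, A. Kapitulnik and D. Stroud, Phys. Rev. Lett. **77**, 5114 (1996).

[8] K. Moon, R. T. Scalettar and G. T. Zimányi, Phys. Rev. Lett. **77**, 2778 (1996); C. J. Olson, C. Reichhardt and F. Nori, *ibid.* **81**, 3757 (1998); for a review, C. Reichhardt and C. J. O. Reichhardt, Rep. Prog. Phys. **80**, 026501 (2017).

[9] M. Duerinckx and S. Serfaty, arXiv:1702.01919.

[10] S. Bhattacharya and M. J. Higgins, Phys. Rev. Lett. **70**, 2617 (1993); M. C. Hellerqvist *et al.*, *ibid.* **76**, 4022 (1996).

[11] U. Yaron *et al.*, Nature **376**, 753 (1995); F. Pardo *et al.*, *ibid.* **396**, 348 (1998).

[12] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[13] OpenAI, *Universal optimality of the triangular lattice*, preprint (23 September 2026), github.com/openai/math.

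[14] R. Holley and D. Stroock, Commun. Math. Phys. **55**, 37 (1977); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, *ibid.* **118**, 31 (1988).

[15] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987). Multiplying a measure by $e^{-B}$ and normalizing increases its Poincaré constant by at most the factor $e^{\max B-\min B}$.

[16] S. Rota Nodari and S. Serfaty, Int. Math. Res. Not. **2015**, 3035 (2015).

[17] L. A. Caffarelli, J. Fourier Anal. Appl. **4**, 383 (1998).

[18] E. Sandier and S. Serfaty, Commun. Math. Phys. **313**, 635 (2012).

[19] M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. **148**, 3047 (2020).

[20] T. Leblé, arXiv:2410.04958; J. Boursier and T. Leblé, arXiv:2611.17174.

[21] M. Faulhuber and P. Petersen, arXiv:2611.06278; C. B. Muratov and T. M. Simon, arXiv:2612.00414; *Rigidity of the Abrikosov lattice*, arXiv:2612.10083.
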